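\documentclass[oneside, 10pt]{amsart}
\usepackage[letterpaper, body={13.6cm, 22.4cm}]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\Cen}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Polynomially related conjugacy class sizes]
{The nilpotency class of finite $p$-groups with polynomially related conjugacy class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that if all non-central conjugacy classes of a finite $p$-group have
size between $N$ and $N^R$, then its nilpotency class is bounded by a polynomial
in $R$, independently of $p$ and $N$. The derived length is therefore at most
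logarithmic in $R$, which is the correct order of growth. If $R<4/3$, then the
class is at most $3$; the case $R=1$ is Ishikawa's theorem on groups with two
conjugacy class sizes. The analogous results hold for nilpotent Lie algebras over
every field.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{conjugate type} of a finite group is the increasing list of its distinct
conjugacy class sizes. Ito \cite{Ito} reduced the study of groups with two class
sizes to $p$-groups of conjugate type $(1,p^n)$. For such a group $G$, the quotient
$G/\Z(G)$ has exponent $p$ by a theorem of Isaacs \cite{Isaacs70}, and the
nilpotency class is at most $3$ by a theorem of Ishikawa \cite{Ishikawa}. Those of
class $3$ were determined by Naik, Kitture and Yadav \cite{NKY}: they are isoclinic
to groups constructed by Dark and Scoppola \cite{DS}.

Ishikawa's bound depends neither on $p$ nor on $n$, and one would like to know which
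feature of the class sizes is responsible for this. Having few sizes is not enough,
since three sizes already allow arbitrarily large nilpotency class (see Section
\ref{examples}). Mann \cite{Mann} and Isaacs \cite{Isaacs08} extended the bound $3$
to the subgroup generated by the smallest non-central classes. For the whole group,
two kinds of estimates are known. Let $p^s$ and $p^b$ be the smallest and the largest
size of a non-central class of a non-abelian $p$-group. Leedham-Green, Neumann and
Wiegold \cite{LNW} proved that the nilpotency class is at most $2b$. Jaikin-Zapirain
\cite{Jaikin}, settling a conjecture of Barnea and Isaacs \cite{BI}, bounded it in
terms of the difference $b-s$.

These estimates lose the uniformity of Ishikawa's theorem as soon as $b\neq s$. In
the familiar families of $p$-groups defined over a finite field, passing from
$\mathbb{F}_p$ to $\mathbb{F}_{p^m}$ multiplies $b$, $s$ and $b-s$ by $m$, and does
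not change the class. This leads to the following question. Is the nilpotency class
bounded in terms of the \emph{ratio} $b/s$? We prove that it is, with a polynomial
bound.

\vspace{3mm}
\noindent{\bf Main Theorem.}
{\it Let $G$ be a finite nilpotent group, and let $N>1$ and $R\ge 1$ be real numbers
such that $N\le |x^G|\le N^R$ for all $x\in G\setminus \Z(G)$. Then the following hold.
\begin{enumerate}
\item The nilpotency class of $G$ is at most $\big(110\,R\log (2R)\big)^3$.
\item The derived length of $G$ is at most $3\log R+3\log\log(2R)+22$.
\item If $R<4/3$, then the nilpotency class of $G$ is at most $3$.
\end{enumerate}}
\vspace{2mm}

We know of no earlier bound on the class that is independent of $N$, for any $R>1$.
Part (3) contains Ishikawa's theorem, and its proof does not use that theorem. Since
$b/s\le 1+(b-s)\le b$, part (1) implies that the class is bounded in terms of $b$, and
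in terms of $b-s$, although for small $s$ the estimates of \cite{LNW} and
\cite{Jaikin} are numerically better. We also bound the exponent of $G/\Z(G)$ in terms
of $p$ and $R$ (Corollary \ref{exponent}), and we prove the same results for nilpotent
Lie algebras over an arbitrary field (Corollary \ref{lie}).

The examples of Section \ref{examples} show that (2) is best possible up to a constant
factor, that the class can be $R+2$, and that the number $4/3$ in (3) cannot be replaced
by any number larger than $2$. We do not know whether (1) holds with a bound linear in
$R$. It does for metabelian groups (Proposition \ref{metabelian}).

The proof takes place in the Lie ring of the lower central series. As in \cite{LNW}, an
averaging argument shows that, when the class is large, the generators act with small
rank on most of its homogeneous components. The difficulty is to deduce that some
non-central element has a small conjugacy class. A commutator of weight $n$ acts as a
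sum of $2^{n-1}$ products of generators, and this loss is far too large. The main step
(Theorem \ref{key}) produces a commutator whose action is a sum of only logarithmically
many terms that we can control.

Our notation is as follows. Logarithms are to the base $2$. For a group $G$, we write
$\Z(G)$ for the center, $\Z_i(G)$ and $\gamma_i(G)$ for the terms of the upper and lower
central series, and $\Cen_G(x)$ and $x^G$ for the centralizer and the conjugacy class of
$x$. If $G$ is a $p$-group, the \emph{breadth} $b(x)$ is defined by $|x^G|=p^{b(x)}$. In
a finite-dimensional Lie algebra over a field, $b(x)$ is the rank of $\ad x$. In both
cases $b$ and $s$ denote the largest and the smallest non-zero breadth. In a Lie algebra
we abbreviate
\[
a_k\cdots a_2a_1v=[a_k,\ldots,[a_2,[a_1,v]]\ldots],\qquad
[v,a_1,\ldots,a_k]=[\ldots[v,a_1],\ldots,a_k].
\]

\section{Reductions}

In order to treat groups and Lie algebras together, let $\Lambda$ be either $\mathbb{Z}$
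or a field. For a homomorphism $\phi$ between $\Lambda$-modules of finite length, the
\emph{rank} $\rk\phi$ is the composition length of its image. Thus, for finite abelian
$p$-groups, the image of $\phi$ has order $p^{\rk\phi}$. We shall constantly use the
inequalities
\[
\rk(\phi\pm\psi)\le \rk\phi+\rk\psi,\qquad
\rk(\phi\psi)\le\min\{\rk\phi,\rk\psi\}.
\]

\noindent{\bf Hypothesis (H).} A Lie algebra $L$ over $\Lambda$ satisfies
\emph{Hypothesis (H)} if it has finite length as a $\Lambda$-module, is graded as
$L=L_1\oplus\cdots\oplus L_c$ with $c\ge2$ and $L_c\ne0$, and is generated by $L_1$.
\vspace{2mm}

Let $L$ satisfy Hypothesis (H). For a homogeneous element $a$, let $\rho_i(a)$ be the
rank of the restriction of $\ad a$ to $L_i$. Put
\[
D=\{z\in L_{c-1}\mid [L_1,z]=0\}.
\]
This is a proper submodule of $L_{c-1}$, because $[L_1,L_{c-1}]=L_c\neq 0$. We define
\[
\sigma=\min_{z\in L_{c-1}\setminus D}\rho_1(z),\qquad
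\beta=\max_{x\in L_1}\sum_{i=1}^{c-1}\rho_i(x),\qquad
r_i=\max_{x\in L_1}\rho_i(x)\quad(1\le i\le c-1).
\]
Note that $\sigma\ge1$. The symbols $D$, $\sigma$, $\beta$ and $r_i$ keep these meanings
throughout.

\begin{proposition}\label{reduction}
Let $G$ be a non-abelian finite $p$-group, or a non-abelian finite-dimensional nilpotent
Lie algebra over a field, and let $c$ be its class. Then the graded Lie algebra $L$ with
components $L_i=\gamma_i(G)/\gamma_{i+1}(G)$ satisfies Hypothesis (H), and
\[
\beta\le b,\qquad \sigma\ge s.
\]
\end{proposition}

\begin{proof}
Hypothesis (H) is standard. Suppose that $G$ is a group, and let $g\in G$ have image $x$
in $L_1$. The image of $\Cen_G(g)\cap\gamma_i(G)$ in $L_i$ lies in the kernel of $\ad x$.
Hence
\[
|\Cen_G(g)|\le\prod_{i=1}^{c}|L_i|\,p^{-\rho_i(x)},
\]
which says that $\sum_i\rho_i(x)\le b(g)$. Thus $\beta\le b$.

Next, let $g\in\gamma_{c-1}(G)$ have image $z$ in $L_{c-1}$. The map $h\mapsto[g,h]$ is a
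homomorphism from $G$ to $\gamma_c(G)=L_c$, with kernel $\Cen_G(g)$ and image $[z,L_1]$.
So $b(g)=\rho_1(z)$, and it follows that $\sigma\ge s$.

For Lie algebras the proof is the same, with dimensions in place of logarithms of orders.
\end{proof}

The next lemma is a version of the averaging argument of \cite{LNW}.

\begin{lemma}\label{average}
If $L$ satisfies Hypothesis (H), then $r_1+\cdots+r_{c-1}\le2\beta$.
\end{lemma}

\begin{proof}
Suppose first that $L_1$ is a finite set. Choose $x_i\in L_1$ with $\rho_i(x_i)=r_i$. For
all $x\in L_1$ we have $r_i\le\rho_i(x_i+x)+\rho_i(x)$. Therefore $r_i$ is at most twice
the average of $\rho_i$ over $L_1$. Summing over $i$ gives the result.

Otherwise $\Lambda$ is an infinite field. The sets $\{x\in L_1\mid\rho_i(x)=r_i\}$ are
non-empty and Zariski open, so they have a common point. In this case $\sum_i r_i=\beta$.
\end{proof}

Our task is thus to bound $c$ in terms of $\beta/\sigma$.

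\section{Key results}

Throughout this section $L$ satisfies Hypothesis (H). Let $1\le m\le c-1$. We call
$v\in L_m$ \emph{live} if $x_{c-1-m}\cdots x_1v\notin D$ for some
$x_1,\ldots,x_{c-1-m}\in L_1$. For $m=c-1$ this just means that $v\notin D$.

By the definition of $\sigma$, a live element of degree $c-1$ acts with rank at least
$\sigma$ on $L_1$. We show that live elements of every degree act with nearly this rank
on a single homogeneous component.

\begin{thm}\label{key}
Let $v\in L_m$ be live. Then there is an index $i$ with $1\le i\le c-m$ such that
\[
\rho_i(v)\ge\frac{\sigma}{\log(2c)}.
\]
\end{thm}

\begin{proof}
Put $f=c-1-m$. If $f=0$, take $i=1$. So assume that $f\ge1$.

By a \emph{word} we mean a sequence $(a_1,\ldots,a_k)$ of \emph{letters} $a_h\in L_{d_h}$,
where the degrees $d_h$ are positive integers with sum $f$. Its \emph{value} is
$a_k\cdots a_1v\in L_{c-1}$. Its \emph{type} is the partition of $f$ obtained by listing
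the $d_h$ in non-increasing order. As $v$ is live, some word has its value outside $D$.
Let
\[
\lambda=(\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_\ell)
\]
be the lexicographically largest type of such a word. We use this choice only through the
following observation.

\begin{itemize}
\item[$(*)$] \emph{Let $1\le j\le\ell$. If $j$ of the letters of a word have degrees
$\lambda_1,\ldots,\lambda_{j-1},d$, where $d>\lambda_j$, then the value of the word lies
in $D$.}
\end{itemize}

\noindent Indeed, the type $\mu$ of such a word satisfies $\mu_h\ge\lambda_h$ for all
$h\le j$, and $\mu_1+\cdots+\mu_j>\lambda_1+\cdots+\lambda_j$. So $\mu$ is
lexicographically larger than $\lambda$.

\vskip3mm
\noindent{\bf Step 1.} {\it There are elements $a_h\in L_{\lambda_h}$, $1\le h\le\ell$,
such that $z=a_\ell\cdots a_1v\notin D$.}
\vskip2mm

Take any word of type $\lambda$, and interchange two adjacent letters $a$ and $a'$, of
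degrees $\lambda_j$ and $\lambda_k$ with $j<k$. By the Jacobi identity, the value changes,
up to sign, by the value of the word in which these two letters are replaced by the single
letter $[a,a']$. That value lies in $D$ by $(*)$, with $d=\lambda_j+\lambda_k$. Hence the
value of a word of type $\lambda$ is independent, modulo $D$, of the order of its letters.
This proves Step 1.

\vskip2mm
Fix these elements $a_h$ and $z$. For a subset $S=\{h_1<\cdots<h_n\}$ of
$\{1,\ldots,\ell\}$, write $S'$ for its complement, and put
\[
A_S=(\ad a_{h_n})\cdots(\ad a_{h_1}),\qquad
e_S(y)=[y,a_{h_n},\ldots,a_{h_1}]\quad(y\in L_1).
\]
Here $A_\emptyset$ is the identity and $e_\emptyset(y)=y$. Applying the identity
$[u,[a,w]]=[a,[u,w]]+[[u,a],w]$ successively with $a=a_\ell,\ldots,a_1$, we get
\begin{equation}\label{expansion}
[y,z]=\sum_{S\subseteq\{1,\ldots,\ell\}}\phi_S(y),\qquad\text{where }\
\phi_S(y)=A_{S'}\,[e_S(y),v].
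\end{equation}
Each $\phi_S$ is a homomorphism from $L_1$ to $L_c$. For $1\le j\le\ell+1$, set
\[
S_j=\{j,j+1,\ldots,\ell\},\qquad t_j=\lambda_j+\lambda_{j+1}+\cdots+\lambda_\ell,
\]
so that $S_{\ell+1}=\emptyset$, $t_{\ell+1}=0$ and $t_1=f$. Finally, let
\[
J=\{j\mid 2\le j\le\ell+1,\ t_j<\lambda_{j-1}\}.
\]

\vskip1mm
\noindent{\bf Step 2.} {\it We have $\phi_S=0$ unless $S=S_j$ for some $j\in\{1\}\cup J$.}
\vskip2mm

Since $\ell+1\in J$, we may assume that $S$ and $S'$ are both non-empty. Let $j=\min S$
and $k=\max S'$. Then $\phi_S(y)=[a_k,w]$, where
\[
w=A_{S'\setminus\{k\}}\,[e_S(y),v].
\]
As $L_1$ generates $L$, the operator $\ad a_k$ is a linear combination of products of
$\lambda_k$ operators $\ad x$ with $x\in L_1$. Hence $\phi_S(y)$ is a linear combination
of elements
\[
[x_1,\,x_2\cdots x_{\lambda_k}w]\qquad(x_1,\ldots,x_{\lambda_k}\in L_1),
\]
and it vanishes if all the elements $x_2\cdots x_{\lambda_k}w$ lie in $D$. Each of these
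elements is the value of a word. Its letters are $e_S(y)$, the $a_h$ with
$h\in S'\setminus\{k\}$, and $x_2,\ldots,x_{\lambda_k}$; their degrees add up to
\[
\Big(1+\sum_{h\in S}\lambda_h\Big)+\sum_{h\in S'\setminus\{k\}}\lambda_h+(\lambda_k-1)=f,
\]
as required.

Suppose that $k>j$. Then $a_1,\ldots,a_{j-1}$ are among the letters, and $e_S(y)$ has
degree greater than $\lambda_j$. By $(*)$ the value lies in $D$.

Suppose that $k<j$. Then $S=S_j$ and $k=j-1$. Now $a_1,\ldots,a_{j-2}$ are among the
letters, and $e_S(y)$ has degree $1+t_j$. If $j\notin J$, this degree is greater than
$\lambda_{j-1}$, and $(*)$ applies with $j-1$ in place of $j$. This proves Step 2.

\vskip3mm
\noindent{\bf Step 3.} {\it We have $|J|\le\log c$.}
\vskip2mm

The sequence $1+t_j$ decreases from $1+f\le c$ to $1$. For $j\in J$ we have
\[
1+t_{j-1}=1+t_j+\lambda_{j-1}\ge2(1+t_j).
\]
Therefore $2^{|J|}\le c$, and Step 3 follows.

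\vskip2mm
The map $\phi_{S_j}$ factors through the restriction of $\ad v$ to $L_{1+t_j}$. Since
$z\notin D$, equation \eqref{expansion} and Step 2 give
\[
\sigma\le\rho_1(z)\le\sum_{j\in\{1\}\cup J}\rho_{1+t_j}(v).
\]
By Step 3 this sum has at most $\log(2c)$ terms, and $1\le 1+t_j\le c-m$ for all $j$. The
largest term provides the required index.
\end{proof}

We next bound $\rho_i(v)$ from above in terms of the numbers $r_h$. A \emph{monomial} of
degree $m$ is an element $x_m\cdots x_2x_1$ with all $x_h\in L_1$. The monomials of degree
$m$ span $L_m$.

\begin{lemma}\label{monomial}
Let $v$ be a monomial of degree $m\ge2$, let $1\le i\le c-m$, and put $j=i+m-1$. Then, for
$1\le k\le m-1$,
\[
\rho_i(v)\le k\,r_i+r_{j-k+1}\qquad\text{and}\qquad\rho_i(v)\le k\,r_j+r_{i+k-1}.
\]
\end{lemma}

\begin{proof}
Write $v=x_m\cdots x_1$, $X_h=\ad x_h$ and $V_h=\ad(x_h\cdots x_1)$. Then
$V_h=X_hV_{h-1}-V_{h-1}X_h$ for $h\ge2$. Using this relation $k$ times, and always
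expanding the first of its two terms further, we obtain
\[
V_m=X_m\cdots X_{m-k+1}V_{m-k}-\sum_{h=m-k+1}^{m}X_m\cdots X_{h+1}V_{h-1}X_h .
\]
Restrict this to $L_i$. In the first term the factor $X_{m-k+1}$ acts on $L_{j-k+1}$. In
each of the other $k$ terms the factor $X_h$ acts on $L_i$. This gives the first
inequality.

Always expanding the second term instead, we obtain
\[
V_m=\pm V_{m-k}X_{m-k+1}\cdots X_m+\sum_{h=m-k+1}^{m}\pm X_hV_{h-1}X_{h+1}\cdots X_m .
\]
On restriction to $L_i$, the factor $X_{m-k+1}$ of the first term acts on $L_{i+k-1}$, and
the factor $X_h$ of each remaining term acts on $L_j$. This gives the second inequality.
\end{proof}

The last result of this section is responsible for part (3) of Main Theorem.

\begin{thm}\label{gap}
If $c\ge4$, then $\beta\ge4\sigma/3$.
\end{thm}

\begin{proof}
Call $x\in L_1$ \emph{active} if $[x,L_{c-2}]\not\subseteq D$. Since
$[L_1,L_{c-2}]=L_{c-1}\ne D$, the elements which are not active form a proper submodule of
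$L_1$. Hence the active elements span $L_1$.

Let $x$ be active, and choose $u\in L_{c-2}$ with $[x,u]\notin D$. From
$\ad[x,u]=\ad x\ad u-\ad u\ad x$ we get $\sigma\le\rho_{c-1}(x)+\rho_1(x)$. Writing
$\delta=\beta-\sigma$, we conclude that
\begin{equation}\label{middle}
\rho_2(x)+\cdots+\rho_{c-2}(x)\le\delta\qquad\text{for every active }x.
\end{equation}
It suffices to prove that $\sigma\le3\delta$. Below, a capital letter denotes the adjoint
map of the corresponding element, and all products of such maps are restricted to $L_1$.

\textbf{Case 1.} $c\ge5$.

By multilinearity there are active $x_1,x_2,x_3$ and an element $w\in L_{c-4}$ with
$z=x_1x_2x_3w\notin D$. Put $V=X_3W-WX_3$. Then
\[
\ad z=X_1X_2V+VX_2X_1-X_1VX_2-X_2VX_1 .
\]
The first two terms have ranks at most $\rho_{c-2}(x_2)$ and $\rho_2(x_2)$, respectively.
Each of the last two has rank at most $\rho_{c-2}(x_3)+\rho_2(x_3)$. As $c-2\ne2$,
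inequality \eqref{middle} gives $\sigma\le\rho_1(z)\le3\delta$.

\textbf{Case 2.} $c=4$, and $z=x_1x_1x_2\notin D$ for some $x_1,x_2\in L_1$.

Here $x_1$ is active, and by linearity we may take $x_2$ to be active. We have
\[
\ad z=X_1X_1X_2-2X_1X_2X_1+X_2X_1X_1 .
\]
In each term the middle factor acts on $L_2$. So each term has rank at most $\delta$, and
$\sigma\le3\delta$.

\textbf{Case 3.} $c=4$, and $xxy\in D$ for all $x,y\in L_1$.

Choose active $x_1,x_2,x_3$ with $z=x_1x_2x_3\notin D$. By polarization,
$x_2x_3y+x_3x_2y\in D$ for all $y\in L_1$. Thus $X_1X_3X_2=-X_1X_2X_3$ on $L_1$, and
\[
\ad z=2X_1X_2X_3-X_2X_3X_1+X_3X_2X_1 .
\]
As in Case 2, it follows that $\sigma\le3\delta$.
\end{proof}

\section{Examples}\label{examples}

The two families in this section limit the possible improvements of Main Theorem. In both
of them $N$ can be taken arbitrarily large.

Let $n\ge1$, and let $q$ be a power of a prime $p>n+2$. Put $K=\mathbb{F}_q$ and
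$E=\mathbb{F}_{q^2}$, and fix a non-zero alternating $K$-bilinear form
$\omega\colon E\times E\to K$. Consider the graded $K$-space
\[
M=M_1\oplus\cdots\oplus M_{n+2},\qquad M_2=K,\quad M_i=E\ \ (i\ne2),
\]
and put $A=M_2\oplus\cdots\oplus M_{n+2}$. Define an alternating bracket on $M$ by
$[A,A]=0$, $[M,M_{n+2}]=0$ and
\[
[x,y]=\omega(x,y)\in M_2,\qquad[x,w]=x\cdot w\in M_{i+1}
\]
for $x,y\in M_1$ and $w\in M_i$, $2\le i\le n+1$, where the dot is multiplication in $E$.
The Jacobi identity holds because $E$ is commutative and because
$\omega(y,z)x+\omega(z,x)y+\omega(x,y)z=0$ in a two-dimensional space. Thus $M$ is a
metabelian Lie algebra of dimension $2n+3$ and class $n+2$.

Since $E$ has no zero divisors, every element of $A\setminus M_{n+2}$ has centralizer $A$,
of codimension $2$. Now let $g\in M\setminus A$. An element which commutes with $g$ lies in
$Kg+A$, as one sees in degree $2$, and the centralizer of $g$ in $A$ is $M_{n+2}$. So $g$
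has centralizer $Kg+M_{n+2}$, of codimension $2n$.

As $p>n+2$, the Lazard correspondence \cite[Chapter 10]{Khukhro} turns $M$ into a $p$-group
with the same centralizers, nilpotency class and derived length. We have proved the
following.

\begin{proposition}\label{ex1}
For every $n\ge1$ and every power $q$ of a prime $p>n+2$, there is a metabelian $p$-group
of nilpotency class $n+2$ whose set of conjugacy class sizes is $\{1,q^2,q^{2n}\}$.
\end{proposition}

These groups satisfy the hypothesis of Main Theorem with $N=q^2$ and $R=n$, and their class
is $R+2$. For $n=1$ they belong to the family classified in \cite{NKY}. For $n=2$ they show
that the conclusion of part (3) fails at $R=2$.

\begin{proposition}\label{ex2}
For every prime power $q$ and every $R\ge2$, there is a nilpotent group of derived length
at least $\frac12\log(2R)$ whose non-central classes all have size between $q$ and $q^R$.
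\end{proposition}

\begin{proof}
Let $n=\lfloor\sqrt{2R}\rfloor+1$, and let $G$ be the group of unitriangular $n\times n$
matrices over $\mathbb{F}_q$. Its derived length is $\lceil\log n\rceil$. Centralizers in
$G$ are defined by $\mathbb{F}_q$-linear equations, so each class size is a power of $q$.
Each class size is also at most $|\gamma_2(G)|=q^{(n-1)(n-2)/2}\le q^R$.
\end{proof}

\section{Proof of Main Theorem}

Theorem \ref{key} supplies, in every degree $m$, a map of large rank between two components
at distance $m$. Lemmas \ref{average} and \ref{monomial} leave few possible positions for
the two ends of such a map. Comparing these facts bounds the number of degrees.

\begin{thm}\label{graded}
Let $L$ satisfy Hypothesis (H), and suppose that $\beta\le R\sigma$, where $R\ge1$. Then
\[
c\le\big(5R\log(2c)\big)^3\qquad\text{and}\qquad c\le\big(110\,R\log(2R)\big)^3 .
\]
\end{thm}

\begin{proof}
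Put $\theta=\sigma/\log(2c)$ and $T=4R\log(2c)$. By Lemma \ref{average},
\[
r_1+\cdots+r_{c-1}\le2R\sigma=T\theta/2 .
\]
Define subsets $P$ and $Q$ of $\{1,\ldots,c-1\}$ by
\[
P=\Big\{i\ \Big|\ r_i\ge\frac\theta2\Big\},\qquad
Q=\Big\{i\ \Big|\ r_i\ge\frac{\theta}{2(w+1)}\Big\},\qquad\text{where } w=|P|.
\]
Then $w\le T$ and $|Q|\le(w+1)T$.

Since monomials span $L_{c-1}$, there is a monomial $x_{c-1}\cdots x_1\notin D$. Each of
the monomials $v_m=x_m\cdots x_1$ is then live. Fix $m$ with $w+2\le m\le c-1$. By Theorem
\ref{key}, there is an index $i\le c-m$ with $\rho_i(v_m)\ge\theta$. Put $j=i+m-1$.

Lemma \ref{monomial} with $k=1$ gives $r_i+r_j\ge\theta$. So at least one of $i$ and $j$
belongs to $P$.

Next, the $w+1$ indices $j-k+1$ with $1\le k\le w+1$ cannot all belong to $P$. Choose such
a $k$ with $j-k+1\notin P$, and note that $k\le m-1$. The first inequality of Lemma
\ref{monomial} gives
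\[
\theta\le k\,r_i+r_{j-k+1}\le(w+1)r_i+\theta/2 ,
\]
so $i\in Q$. In the same way the second inequality gives $j\in Q$.

Consequently $m-1=j-i$ is the distance between an element of $P$ and an element of $Q$.
There are at most $|P|\,|Q|$ such distances. Allowing for the $w+1$ values of $m$ which we
excluded, we obtain $c-1\le w+1+w(w+1)T$. Hence
\[
c\le T^3+T^2+T+2\le(T+1)^3\le\big(5R\log(2c)\big)^3 .
\]
This is the first assertion.

To deduce the second, consider the function $g(u)=u/(1+3\log u)$, which is increasing for
$u\ge3$. We have just shown that $g(c^{1/3})\le5R$. Let $u_0=110R\log(2R)$. Since
$1+3\log110<22$ and $\log\log(2R)\le\frac32\log R$, we have
\[
1+3\log u_0<22+8\log R\le22\log(2R).
\]
Thus $g(u_0)>5R$, and therefore $c^{1/3}<u_0$.
\end{proof}

\noindent{\it Proof of Main Theorem.}
A finite nilpotent group is the direct product of its Sylow subgroups, and the class sizes
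of these are class sizes of the whole group. So we may assume that $G$ is a non-abelian
$p$-group, of class $c$ say. The hypothesis gives $p^b\le N^R\le p^{Rs}$, that is,
$b\le Rs$. By Proposition \ref{reduction}, the associated graded Lie ring satisfies
Hypothesis (H) and
\[
\beta\le b\le Rs\le R\sigma.
\]
Part (1) now follows from Theorem \ref{graded}, and part (3) from Theorem \ref{gap}. The
derived length of a group of class $c$ is at most $1+\log c$, so part (2) follows from
part (1). \hfill$\Box$

\vspace{3mm}
The lower bound on the class sizes was used only for elements of $\gamma_{c-1}(G)$. In
fact, the first inequality of Theorem \ref{graded}, with $R=b/\sigma$, shows that every
finite $p$-group of class $c\ge2$ contains a non-central element $g\in\gamma_{c-1}(G)$ with
\[
b(g)\le\frac{5\log(2c)}{c^{1/3}}\;b .
\]

Proposition \ref{reduction} also covers Lie algebras, so the same proof gives the
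following.

\begin{cor}\label{lie}
Let $\mathfrak g$ be a non-abelian finite-dimensional nilpotent Lie algebra over any field,
and let $R$ be the ratio of the largest to the smallest non-zero rank of the maps $\ad x$,
$x\in\mathfrak g$. Then conclusions (1)--(3) of Main Theorem hold for $\mathfrak g$.
\end{cor}

The theorem of Isaacs quoted in the introduction also has a counterpart for arbitrary $R$.

\begin{cor}\label{exponent}
Let $G$ be a finite $p$-group satisfying the hypothesis of Main Theorem. Then $G/\Z(G)$ has
exponent at most $p^{e}$, where $e=R\big(110\,R\log(2R)\big)^3$.
\end{cor}

\begin{proof}
We may assume that $G$ has class $c\ge2$. Let $g\in\Z_2(G)$ have order $p^k>1$ modulo
$\Z(G)$. The commutators $[g,h]$, $h\in G$, form a central subgroup $B$ of order $|g^G|$ and
exponent $p^k$. The elementary abelian subgroup $B^{p^{k-1}}$ has the same size as the class
of the non-central element $g^{p^{k-1}}$, so its order is at least $p^s$. Hence $B$ has at
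least $s$ cyclic direct factors of order $p^k$. It follows that $ks\le b$, and $k\le R$.

Thus $\Z_2(G)/\Z(G)$ has exponent at most $p^R$. The exponents of the successive upper
central factors of a nilpotent group do not increase. So $G/\Z(G)$ has exponent at most
$p^{R(c-1)}$, and Main Theorem completes the proof.
\end{proof}

We end with the metabelian case. Here Proposition \ref{ex1} shows that the following bound
has the right order of growth.

\begin{proposition}\label{metabelian}
A metabelian group satisfying the hypothesis of Main Theorem has nilpotency class at most
$2R+2$.
\end{proposition}

\begin{proof}
As before, we may assume that the group is a $p$-group of class $c\ge3$, and we pass to its
graded Lie ring $L$. Then $\beta\le R\sigma$, and $[L_i,L_j]=0$ for $i,j\ge2$. Hence the
maps $\ad x$, $x\in L_1$, commute with each other on $L_2\oplus\cdots\oplus L_c$.

Choose $x_1,\ldots,x_{c-3}\in L_1$ and a monomial $u$ of degree $2$ such that
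$z=x_{c-3}\cdots x_1u\notin D$. For $y\in L_1$ we have $[y,z]=x_{c-3}\cdots x_1[y,u]$. It
follows that $r_i\ge\sigma$ for $3\le i\le c-1$, and that $\rho_1(u)\ge\sigma$. By Lemma
\ref{monomial}, $\rho_1(u)\le r_1+r_2$. Lemma \ref{average} now gives
\[
(c-2)\sigma\le r_1+\cdots+r_{c-1}\le2R\sigma,
\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI}
Y. Barnea and I. M. Isaacs, \emph{Lie algebras with few centralizer dimensions},
J. Algebra {\bf 259} (2003), 284--299.

\bibitem{DS}
R. Dark and C. M. Scoppola, \emph{On Camina groups of prime power order},
J. Algebra {\bf 181} (1996), 787--802.

\bibitem{Isaacs70}
I. M. Isaacs, \emph{Groups with many equal classes},
Duke Math. J. {\bf 37} (1970), 501--506.

\bibitem{Isaacs08}
I. M. Isaacs, \emph{Subgroups generated by small classes in finite groups},
Proc. Amer. Math. Soc. {\bf 136} (2008), 2299--2301.

\bibitem{Ishikawa}
K. Ishikawa, \emph{On finite $p$-groups which have only two conjugacy lengths},
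Israel J. Math. {\bf 129} (2002), 119--123.

\bibitem{Ito}
N. Ito, \emph{On finite groups with given conjugate types I},
Nagoya Math. J. {\bf 6} (1953), 17--28.

\bibitem{Jaikin}
A. Jaikin-Zapirain, \emph{Centralizer sizes and nilpotency class in Lie algebras and finite
$p$-groups}, Proc. Amer. Math. Soc. {\bf 133} (2005), 2817--2820.

\bibitem{Khukhro}
E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture
Note Ser. {\bf 246}, Cambridge University Press, 1998.

\bibitem{LNW}
C. R. Leedham-Green, P. M. Neumann and J. Wiegold, \emph{The breadth and the class of a
finite $p$-group}, J. London Math. Soc. (2) {\bf 1} (1969), 409--420.

\bibitem{Mann}
A. Mann, \emph{Elements of minimal breadth in finite $p$-groups and Lie algebras},
J. Aust. Math. Soc. {\bf 81} (2006), 209--214.

\bibitem{NKY}
T. K. Naik, R. D. Kitture and M. K. Yadav, \emph{Finite $p$-groups of nilpotency class $3$
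with two conjugacy class sizes}, Israel J. Math. {\bf 236} (2020), 899--930.

\end{thebibliography}

\end{document}
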